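\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\de}{\partial}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{exam}{Example}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\title[Epiperimetric inequalities for Bernoulli problems]{Epiperimetric inequalities for Bernoulli problems: arbitrary traces in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine in which dimensions the planar epiperimetric inequalities of Spolaor and Velichkov remain true. The one-phase inequality holds for all non-negative traces exactly when there is no singular minimizing cone, that is for $d\le 6$. The double-phase inequality holds in every dimension. The vectorial inequality at density $1/2$ behaves as the one-phase one, while the one at density $1$ fails as soon as $d\ge3$ and there are at least two components. Near the flat solutions we find the sharp constants in every dimension, assuming only $L^2$-closeness of the trace.
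\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the epiperimetric inequality for the one-phase, the double-phase and the vectorial Bernoulli problems (see \cite{AC,ACF,MTV}). In dimension two, Spolaor and Velichkov \cite{SV} proved such inequalities for traces which need not be close to a solution, and deduced the regularity of the free boundary (see also \cite[Chapter 12]{Ve}). Their competitor relies on the fact that the support of a trace is a union of arcs. In higher dimension the closest result is due to Engelstein, Spolaor and Velichkov \cite{ESV} (see also \cite{EdSV}). It is a one-phase (log-)epiperimetric inequality near cones which are smooth away from the origin, and it requires the free boundary of the trace to be a small $C^{2,\alpha}$ graph over that of the cone. Carducci and Velichkov \cite{CV} recently proved a decay estimate of epiperimetric type, which concerns stationary solutions rather than general traces. We know of no inequality for general traces when $d\ge3$, even near a half-plane solution. As observed in \cite{ESV}, the proofs by contradiction used for obstacle problems (cp.\ \cite{We2,FoSp}) run into a lack of compactness of the linearizing sequences.

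Here we prove the missing compactness, and we show how to attach a competitor for the linearized problem to an arbitrary $H^1$ trace at a negligible cost. This allows us to decide, for each of the inequalities of \cite{SV} and for each dimension, whether it holds.

\subsection{Statements of the main Theorems}
Let $d\ge2$, let $B_1\subset\R^d$ be the unit ball, $\omega_d$ its volume and $S=\de B_1$. We set $t^\pm=\max\{\pm t,0\}$ and
$$W_0(u)=\int_{B_1}|\nabla u|^2-\int_S|u|^2,$$
and we consider the Weiss energies
\begin{itemize}
\item[(OP)] $W^{OP}(u)=W_0(u)+|\{u>0\}|$, for $u\in H^1(B_1)$, $u\ge0$;
\item[(DP)] $W^{DP}(u)=W_0(u)+\lambda_1|\{u>0\}|+\lambda_2|\{u<0\}|$, for $u\in H^1(B_1)$, where $\lambda_1,\lambda_2>0$;
\item[(V)] $W^{V}(u)=W_0(u)+|\{u\ne0\}|$, for $u\in H^1(B_1;\R^n)$, $n\ge1$.
\end{itemize}
We write $W$ for any of them. A \emph{minimizer} is a function which minimizes $W$ among those with the same trace. Let $c$ be an $H^1$ function on $S$ and $z$ its one-homogeneous extension. We say that $c$ \emph{satisfies the epiperimetric inequality at level $\Theta$ with constant $\eps$} if there is an $H^1$ function $h$ on $B_1$, with $h=c$ on $S$, such that
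\begin{equation}\label{e:epi}
W(h)-\Theta\le(1-\eps)\big(W(z)-\Theta\big).
\end{equation}
The \emph{flat solutions} are $(e\cdot x)^+$ for (OP) and $(e\cdot x)^+\xi$ for (V), where $|e|=|\xi|=1$. For (DP) they are the two-plane solutions
\begin{equation}\label{e:twoplane}
\mu_1(e\cdot x)^+-\mu_2(e\cdot x)^-,\qquad \mu_i=\sqrt{\lambda_i+\ell}>0,\quad \ell\ge0 .
\end{equation}
Their energy is $\omega_d/2$ in the first two cases and $(\lambda_1+\lambda_2)\omega_d/2$ in the last one. The blow-ups at branch points have $\ell=0$.

Let $\Sigma_d$ be the set of traces of the one-homogeneous minimizers of $W^{OP}$ which are neither zero nor flat. It is empty for $d\le4$ by \cite{AC,CJK,JS}, empty for $d=5,6$ by the recent preprint \cite{OAI}, and non-empty for $d\ge7$ by \cite{DJ}. These results are used only to translate the condition $\Sigma_d=\emptyset$ into $d\le6$.

\begin{theo}[Epiperimetric inequality for the one-phase problem]\label{t:OP}
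For every $d\ge2$ and $\delta>0$ there is $\eps>0$ such that every non-negative $c\in H^1(S)$, whose $L^2$-distance from $\Sigma_d$ is at least $\delta$, satisfies \eqref{e:epi} for $W^{OP}$ at level $\omega_d/2$. No $c\in\Sigma_d$ satisfies it with $\eps>0$.

In particular, the inequality holds for all non-negative traces, with a dimensional constant, if and only if $\Sigma_d=\emptyset$, that is if and only if $d\le6$.
\end{theo}

\begin{theo}[Epiperimetric inequality for the double-phase problem]\label{t:DP}
Let $d\ge2$ and $\Theta=(\lambda_1+\lambda_2)\omega_d/2$. For every $\alpha>0$ there is $\eps=\eps(d,\lambda_1,\lambda_2,\alpha)>0$ such that every $c\in H^1(S)$ with
\begin{equation}\label{e:nondeg}
\int_Sc^+\ge\alpha\qquad\text{and}\qquad\int_Sc^-\ge\alpha
\end{equation}
satisfies \eqref{e:epi} for $W^{DP}$ at level $\Theta$. Assumption \eqref{e:nondeg} can be dropped if $\max\{\lambda_1,\lambda_2\}W^{OP}(u)<\Theta$ for every cone $u$ with trace in $\Sigma_d$; this is the case if $d\le6$ or $\lambda_1=\lambda_2$. It cannot be dropped if the opposite strict inequality holds for one such cone.
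\end{theo}

\begin{theo}[Epiperimetric inequalities for the vectorial problem]\label{t:V}
Let $d\ge2$ and $n\ge1$.
\begin{itemize}
\item[(i)] For every $\delta>0$ there is $\eps=\eps(d,n,\delta)>0$ such that \eqref{e:epi} holds for $W^V$ at level $\omega_d/2$ whenever $|\{c=0\}|\ge\delta$ and the $L^2$-distance from $c$ to $\{g\xi: g\in\Sigma_d,\ |\xi|=1\}$ is at least $\delta$. The second condition is void for $d\le6$ and cannot be removed for $d\ge7$.
\item[(ii)] If $n=1$, then all traces satisfy \eqref{e:epi} for $W^V$ at level $\omega_d$, with a dimensional constant $\eps>0$. If $n\ge2$ and $d\ge3$, then no $\eps>0$ has this property.
\end{itemize}
\end{theo}

The only case not covered by (ii) is $d=2$, $n\ge2$, where the inequality holds by \cite[Theorem 3]{SV}. The negative statement comes from the following explicit example.

\begin{exam}\label{ex}
Let $d\ge3$ and $n\ge2$. There are one-homogeneous Lipschitz maps $z_\rho:\R^d\to\R^n$ such that, as $\rho\to0^+$,
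$$W^V(z_\rho)-\omega_d=\frac{\omega_d}2\rho^4|\log\rho|+O(\rho^4),$$
while $W^V(h)\ge W^V(z_\rho)-C\rho^4$ for every $h$ with $h=z_\rho$ on $S$.
\end{exam}

All the positive statements follow from a local one, which holds in every dimension. For a flat solution $H$ we set
$$\eps_H=\frac1{2d+1}\quad\text{if $H$ is a two-plane solution with $\ell=0$},\qquad\eps_H=\frac1{d+1}\quad\text{otherwise.}$$

\begin{theo}[Sharp constants near the flat solutions]\label{t:sharp}
Let $d\ge2$ and let $H$ be a flat solution of (OP), (DP) or (V). For every $\eps\in(0,\eps_H)$ there is $\delta>0$ such that every $H^1$ trace with $\|c-H\|_{L^2(S)}\le\delta$ satisfies \eqref{e:epi} at level $W(H)$. This is false for $\eps>\eps_H$. For (OP) and (V) it is false also for $\eps=\eps_H$.
\end{theo}

The constants of Theorems \ref{t:OP}--\ref{t:V} are obtained by compactness and are not explicit. By Theorem \ref{t:sharp}, the one of Theorem \ref{t:OP} cannot be taken equal to $1/(d+1)$ for all traces, even if $d=2$.

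\subsection{Sketch of the proof}
Consider (OP) near $b=x_d^+$. Up to a boundary term, $W(u)-\omega_d/2$ equals the tilt excess $\int_{\{u>0\}}|\nabla u-e_d|^2$. Suppose that the excess of $z$ is $\sigma^2$. Nothing is known about the shape of $\{c>0\}$, and $(c-b)/\sigma$ is not bounded in $H^1$. However, we show that it is bounded in $L^p$ for some $p>2$, and so it converges strongly to a function $v$ which is $H^1$ on the upper half-sphere.

For the trace $(x_d+\sigma v)^+$ the linearized problem provides a good competitor. We cannot interpolate linearly between this trace and $c$, since the measure term would increase by an amount which is not $O(\sigma^2)$. Instead, we truncate $c$ between the two functions $(x_d+\sigma v\pm\rho)^+$ and we let $\rho$ decrease from $+\infty$ to $0$. Along this curve the excess remains $O(\sigma^2)$, and the $L^p$ bound shows that its length in $L^2$ is $o(\sigma)$. Therefore the whole curve fits in a thin annulus at a negligible cost.

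The contradiction scheme is that of Weiss \cite{We2}. The linearized problems are those found by viscosity methods in \cite{DS,DT,DPSV}; a variational linearization for solutions of the double-phase problem is developed in \cite{VL}.

\subsection{Organization of the paper}
Section \ref{s:pre} collects some energy identities and the estimates for the linearized problems. Section \ref{s:epi} contains the proofs of the epiperimetric inequalities. In Section \ref{s:opt} we prove the optimality of the constants and construct Example \ref{ex}.

\section{Preliminary results and computations}\label{s:pre}

We write $x=(x',x_d)=r\theta$, with $\theta\in S$. We denote by $B^\pm$ and $S^\pm$ the parts of $B_1$ and $S$ where $\pm x_d>0$, by $B'$ and $S'$ those where $x_d=0$, and we set $S_t=S\cap\{x_d>t\}$. On $S$, the symbol $\nabla$ is the tangential gradient, $|\cdot|$ the surface measure and $\|\cdot\|$ the $L^2$ norm. For a trace $c$ we define
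$$\G(c)=W(z),\qquad \M(c)=\min\{W(h): h=c\text{ on }S\}\le\G(c).$$
The minimum exists by the direct method, and $\G$ is lower semicontinuous for the weak convergence in $H^1(S)$. Inequality \eqref{e:epi} reads $\M(c)-\Theta\le(1-\eps)(\G(c)-\Theta)$, and it is trivial if $\G(c)\le\Theta$. If $c\ge0$, replacing $h$ by $h^+$ does not increase the energy. Thus (OP) is the restriction of (V), with $n=1$, to non-negative traces.

\subsection{Harmonic extension and curves of traces}
Let $c=\sum_{j\ge0}c_{(j)}$, where $c_{(j)}$ is a spherical harmonic of degree $j$, and let $\tilde h$ be the harmonic extension of $c$. Then
$$W_0(\tilde h)=\sum_j(j-1)\|c_{(j)}\|^2,\qquad W_0(z)=\frac{\|\nabla c\|^2-(d-1)\|c\|^2}d=\sum_j\frac{(j-1)(j+d-1)}d\|c_{(j)}\|^2.$$
Comparing term by term, we get
\begin{gather}
W_0(\tilde h)\le(1-\eps)W_0(z)\qquad\text{for }0\le\eps\le\tfrac1{d+1},\label{e:harm1}\\
W_0(z)-W_0(\tilde h)=\frac1d\sum_j(j-1)^2\|c_{(j)}\|^2,\qquad W_0(\tilde h)\le\|c\|\,\|\nabla c\|.\label{e:harm2}
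\end{gather}
The next lemma rests on the slicing of the Weiss energy, used also in \cite{ESV}.

\begin{lemma}[Joining two traces]\label{l:join}
Let $\Theta\in\R$ and $K\ge0$. Suppose that $\tilde c$ and $c$ are joined by a continuous curve of length $L$ in $L^2(S)$, which is bounded in $H^1(S)$ and along which $\G\le\Theta+K$. Then
$$\M(c)-\Theta\le(1-\tau)^d\big(\M(\tilde c)-\Theta\big)+d\tau K+\frac{L^2}\tau\qquad\text{for every }\tau\in(0,1).$$
\end{lemma}

\begin{proof}
Parametrize the curve as $[1-\tau,1]\ni r\mapsto g_r$, with speed $L/\tau$ and $g_1=c$. Set $h(r\theta)=rg_r(\theta)$ in the annulus, and let $h$ be a rescaled minimizer for $\tilde c$ in $B_{1-\tau}$. Since
$$r^{d-1}|g_r+r\de_rg_r|^2=\de_r(r^d|g_r|^2)+r^{d-1}\big(r^2|\de_rg_r|^2-(d-1)|g_r|^2\big),$$
we obtain
$$W(h)-\Theta=(1-\tau)^d\big(\M(\tilde c)-\Theta\big)+\int_{1-\tau}^1\Big(d\big(\G(g_r)-\Theta\big)+r^2\|\de_rg_r\|^2\Big)r^{d-1}dr,$$
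and the claim follows.
\end{proof}

Applying the lemma to segments, and then letting $\tau\to0$, we see that
\begin{equation}\label{e:usc}
c_k\rightharpoonup c\ \text{ in }H^1(S)\qquad\Longrightarrow\qquad\limsup_k\M(c_k)\le\M(c).
\end{equation}

\subsection{Homogeneous minimizers}
The following facts are well known (see \cite{MTV,DPSV,Ve}). We include the short proof.

\begin{lemma}\label{l:cones}
Let $z\ne0$ be a one-homogeneous minimizer, with trace $c$.
\begin{itemize}
\item[(V)] If $|\{c=0\}|>0$, then $z=u\xi$, where $|\xi|=1$ and $u$ is a minimizer of $W^{OP}$.
\item[(DP)] Either $z$ is flat, or it equals $\sqrt{\lambda_1}\,u$ or $-\sqrt{\lambda_2}\,u$, where $u$ is a minimizer of $W^{OP}$.
\item[(OP)] If $c\in\Sigma_d$, then $\omega_d/2<W^{OP}(z)<\omega_d$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a unit vector $\xi$ and set $g_\pm=(\xi\cdot c)^\pm$. For $\zeta\in C_c^\infty(0,1)$ and small $t$, the variation $z+t\zeta(r)(\xi\cdot z)^\pm\xi$ does not affect the measure term. Hence $\|\nabla g_\pm\|^2=(d-1)\|g_\pm\|^2$. If both $g_\pm$ are non-zero, choose $a>0$ so that $g_+-ag_-$ has zero mean. This function gives equality in the Poincar\'e inequality on $S$, so it is linear.

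In case (V) this is impossible, so each $\xi\cdot c$ has a constant sign. In particular $\xi\cdot c=0$ for all $\xi$ orthogonal to $\int_Sc$, which gives the claim.

In case (DP) the claim is clear if $z$ has a constant sign. Otherwise $z=\mu_1x_d^+-\mu_2x_d^-$ after a rotation. Compare $z$ with $\mu_1(x_d+t\Phi)^+-\mu_2(x_d+t\Psi)^-$, where $\Phi\le\Psi$ are in $C_c^\infty(B_1)$. Letting $t\to0^+$ we get $(\lambda_1-\mu_1^2)\int_{B'}\Phi\ge(\lambda_2-\mu_2^2)\int_{B'}\Psi$. Thus $\mu_1^2-\lambda_1=\mu_2^2-\lambda_2\ge0$.

In case (OP) we have shown that $W_0(z)=0$, so $W(z)=|\{z>0\}|$. If this equals $\omega_d$, then $z$ is harmonic by minimality, hence linear, which is absurd. If it is at most $\omega_d/2$, the Faber--Krahn inequality on the sphere and its equality case give $z=\mu(e\cdot x)^+$. The variation above then shows that $\mu=1$, so $c\notin\Sigma_d$.
\end{proof}

\subsection{The tilt excess}\label{ss:tilt}
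Let $b=x_d^+$. For a non-negative $u\in H^1(B_1)$ with trace $f$ we set
$$T(u)=\int_{\{u>0\}}|\nabla u-e_d|^2,\qquad N(f)=\int_S\big((f-b)^2+2fx_d^-\big).$$
Since $\int_{B_1}\de_du=\int_Sfx_d$ and $\|b\|^2=\omega_d/2$, we have
\begin{equation}\label{e:calib}
W^{OP}(u)-\frac{\omega_d}2=T(u)-N(f).
\end{equation}
Writing $\chi_{\{u>0\}}=\de_du-\chi_{\{u>0\}}(\de_du-1)$ and integrating by parts, we get for every $\zeta\in C^1(\overline B_1)$
\begin{equation}\label{e:measure}
\int_{B_1}\zeta\big(\chi_{\{u>0\}}-\chi_{B^+}\big)=\int_S\zeta(f-b)x_d-\int_{B_1}(u-b)\de_d\zeta-\int_{\{u>0\}}\zeta(\de_du-1).
\end{equation}
For a non-negative $f\in H^1(S)$, with one-homogeneous extension $z_f$, we define
$$[f]^2=\int_{S\cap\{f>0\}}\Big((f-x_d)^2+|\nabla(f-x_d)|^2\Big)+\|f-b\|^2=d\,T(z_f)+\|f-b\|^2 .$$

Let $\sigma_k\to0^+$. We say that a sequence of non-negative functions $u_k\in H^1(B_1)$ has \emph{first-order limit} $U\in H^1(B^+)$ if
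$$\frac{u_k-b}{\sigma_k}\to U\chi_{\{x_d>0\}}\ \text{ in $L^2(B_1)$ and in $L^2(S)$},\qquad\chi_{\{u_k>0\}}\frac{\nabla u_k-e_d}{\sigma_k}\rightharpoonup\chi_{B^+}\nabla U\ \text{ in }L^2(B_1).$$
In this case, by lower semicontinuity and by \eqref{e:measure},
\begin{equation}\label{e:first}
\liminf_k\frac{T(u_k)}{\sigma_k^2}\ge\int_{B^+}|\nabla U|^2,\qquad\frac1{\sigma_k}\int_{B_1}\zeta\big(\chi_{\{u_k>0\}}-\chi_{B^+}\big)\to\int_{B'}\zeta U .
\end{equation}
For $\Phi\in H^1(B_1)$, dominated convergence shows that $(x_d+\sigma_k\Phi)^+$ has first-order limit $\Phi|_{B^+}$. Together with \eqref{e:calib}, it also gives
\begin{equation}\label{e:model}
\frac{W^{OP}\big((x_d+\sigma_k\Phi)^+\big)-\omega_d/2}{\sigma_k^2}\to J_0(\Phi),\qquad\text{where}\quad J_0(U):=\int_{B^+}|\nabla U|^2-\int_{S^+}|U|^2 .
\end{equation}

\subsection{A competitor for the thin obstacle problem}
After an even or an odd reflection, \eqref{e:harm1} is an epiperimetric inequality for $J_0$ with a Neumann or a Dirichlet condition on $B'$. For the double-phase problem we also need the constraint $U\ge0$ on $B'$. We use the decomposition of the trace introduced by Colombo, Spolaor and Velichkov \cite{CSV} at frequency $3/2$ (see also \cite{Ca}).

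\begin{lemma}[Thin obstacle at frequency one]\label{l:thin}
Let $g\in H^1(S^+)$ be non-negative on $S'$, and let $Z=rg(\theta)$. There is $a\in\R$ such that $U=ax_d+r^{3/2}(g(\theta)-a\theta_d)$ is non-negative on $B'$ and satisfies
$$J_0(U)\le\frac{2d}{2d+1}J_0(Z),\qquad\int_{B'}U=\frac{2d}{2d+1}\int_{B'}Z .$$
\end{lemma}

\begin{proof}
The sign condition and the equality hold for every $a$, since $U=r^{3/2}g$ on $B'$. An integration by parts gives
\begin{equation}\label{e:shift}
J_0(ax_d+F)=J_0(F)-2a\int_{B'}F\qquad\text{for every }F\in H^1(B^+).
\end{equation}
Hence, with $\psi=g-a\theta_d$,
$$\frac{2d}{2d+1}J_0(Z)-J_0(U)=\frac{2d}{2d+1}J_0(r\psi)-J_0(r^{3/2}\psi)=\frac{Q(\psi,\psi)}{(d+1)(2d+1)},$$
where $Q(\psi,\phi)=\int_{S^+}\big(\nabla\psi\cdot\nabla\phi-\frac32(d-\frac12)\psi\phi\big)$. It remains to choose $a$ so that $Q(\psi,\psi)\ge0$.

For $\nu\in S'$ let $h_\nu=\operatorname{Re}(x\cdot\nu+ix_d)^{3/2}$. This function is harmonic in $B^+$ and vanishes on $B'\cap\{x\cdot\nu\le0\}$, and
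$$Q(h_\nu,\phi)=-\int_{S'}\phi\,\de_dh_\nu=\frac32\int_{S'\cap\{x\cdot\nu<0\}}|x\cdot\nu|^{1/2}\phi .$$
In particular $Q(h_\nu,h_\nu)=0$, and the choice $\phi=x\cdot\nu$ shows that $\int_{S^+}h_\nu\,x\cdot\nu>0$. By symmetry, the projection of $h_\nu$ on the span of $x_1,\dots,x_{d-1}$ in $L^2(S^+)$ is thus a positive multiple of $x\cdot\nu$. We can therefore choose $t\ge0$, $\nu$ and $a$ so that $\phi=g-th_\nu-a\theta_d$ is orthogonal to $1,x_1,\dots,x_{d-1}$. The next Neumann eigenvalue of $S^+$ is $2d$, so $Q(\phi,\phi)\ge0$. Moreover $\phi=g\ge0$ on $S'\cap\{x\cdot\nu<0\}$. Hence $Q(\psi,\psi)=Q(\phi,\phi)+2tQ(h_\nu,\phi)\ge0$.
\end{proof}

\section{The epiperimetric inequality}\label{s:epi}

We first prove three lemmas on non-negative scalar traces. We then apply them to each phase to obtain the local inequality, from which the global ones follow. Throughout the section
$$p=2+\frac1d,\qquad q=2+\frac1{2d}.$$

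\subsection{Compactness of the linearizing sequences}

\begin{lemma}[Higher integrability]\label{l:Lp}
Every non-negative $f\in H^1(S)$ satisfies $\|f-b\|_{L^p(S)}\le C[f]$, with $C=C(d)$. In particular,
\begin{equation}\label{e:holes}
|\{f=0\}\cap S_\delta|\le C\big([f]/\delta\big)^p\qquad\text{for every }\delta>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar p=2+2/d$. For $|t|\le1/2$, the embedding $H^1(S_t)\subset L^{\bar p}(S_t)$ and the trace operator $H^1(S_t)\to L^p(\de S_t)$ have norms bounded by a dimensional constant.

For $t\in[0,1/2]$ consider $g_t=(f-x_d-t)^+$ on $S_{-t}$. Where $g_t>0$ we have $f>0$ and $g_t\le f-x_d$, so $\|g_t\|_{H^1(S_{-t})}\le[f]$. The case $t=0$ bounds $(f-b)^+$ in $L^p(S^+)$. Since $g_t=f$ on $\de S_{-t}$, we also get $\int_{\de S_{-t}}f^p\le C[f]^p$. Integrating in $t$, we bound $f$ in $L^p(S\cap\{-1/2<x_d<0\})$.

On $\{f>0\}\cap\{x_d<-1/2\}$ we have $f-x_d\ge\max\{f,1/2\}$, and hence $|\nabla f|\le|\nabla(f-x_d)|+2(f-x_d)$. So the $H^1$ norm of $f$ on the cap $\{x_d<-1/2\}$ is at most $C[f]$, and so is its $L^p$ norm.

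It remains to estimate $g=(b-f)^+\le1$. For $a\in(0,1/4]$ consider $\tilde g=\min\{(g-a)^+,a\}$ on $S_{2a}$. On $\{f=0\}\cap S_{2a}$ it equals $a$, so its gradient vanishes almost everywhere there. It follows that $\|\tilde g\|_{H^1(S_{2a})}\le[f]$. Since $\{g>2a\}\subset S_{2a}\cap\{\tilde g=a\}$, we obtain $|\{g>s\}|\le C([f]/s)^{\bar p}$ for $0<s\le1/2$, and by monotonicity also for $1/2<s\le1$. As $\bar p>p$, this gives $\|g\|_{L^p}\le C[f]$.
\end{proof}

\begin{lemma}[Compactness]\label{l:compact}
Let $f_k\in H^1(S)$ be non-negative, with $[f_k]\le C\sigma_k$ and $\sigma_k\to0^+$. Up to a subsequence, there is $v\in H^1(S^+)$ such that
$$\frac{f_k-b}{\sigma_k}\to v\chi_{S^+}\ \text{ in }L^q(S),\qquad\frac{N(f_k)}{\sigma_k^2}\to\int_{S^+}v^2,\qquad|\{f_k>0\}\cap S^-|\to0,$$
and $z_{f_k}$ has first-order limit $rv(\theta)$.
\end{lemma}

\begin{proof}
The functions $v_k=(f_k-b)/\sigma_k$ are bounded in $L^p(S)$. For every $\delta>0$ we have $|\{f_k>0\}\cap\{x_d<-\delta\}|\le[f_k]^2/\delta^2$, so $|\{f_k>0\}\cap S^-|\to0$. On $S_\delta$,
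$$\nabla v_k=\chi_{\{f_k>0\}}\frac{\nabla(f_k-x_d)}{\sigma_k}-\chi_{\{f_k=0\}}\frac{\nabla x_d}{\sigma_k}.$$
The first term is bounded in $L^2$, uniformly in $\delta$. The second tends to zero in $L^2(S_\delta)$ by \eqref{e:holes}. Hence a subsequence converges weakly in each $H^1(S_\delta)$ to some $v\in H^1(S^+)$. Then $v_k\to v\chi_{S^+}$ in measure, and so in $L^q(S)$ because $q<p$.

The pairs $\chi_{\{f_k>0\}}\big(f_k-x_d,\nabla(f_k-x_d)\big)/\sigma_k$ are bounded in $L^2(S)$. By the above, their weak limit is $(v,\nabla v)$ on $S^+$ and zero on $S^-$. Since $\nabla z_f-e_d=(f-\theta_d)\theta+\nabla(f-\theta_d)$, this identifies the first-order limit. Finally, $x_d^-\le f_k-x_d$ on $S^-$, so $\int_Sf_kx_d^-\le\|f_k\|_{L^2(S^-)}[f_k]=o(\sigma_k^2)$.
\end{proof}

\subsection{The truncation curve}

\begin{lemma}[Energy and length of the truncation curve]\label{l:curve}
Let $f,\phi\in H^1(S)$ and $\sigma,K>0$, with $f\ge0$, $[f]\le K\sigma$ and $\|\phi\|_{H^1}\le K$. Set $y=x_d+\sigma\phi$ and
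$$f_\rho=\min\big\{\max\{f,(y-\rho)^+\},(y+\rho)^+\big\},\qquad\rho\in[0,\infty].$$
Then $\rho\mapsto f_\rho$ is a continuous curve in $L^2(S)$ from $y^+$ to $f$, bounded in $H^1(S)$. Moreover, denoting its length by $L$, there is $C=C(d,K)$ such that
$$[f_\rho]\le C\sigma\qquad\text{and}\qquad L^2\le C\sigma\|f-y^+\|_{L^q(S)} .$$
\end{lemma}

\begin{proof}
At each point of $S$, the function $\rho\mapsto f_\rho$ is monotone and $1$-Lipschitz, and goes from $y^+$ to $f$. Also $|\nabla f_\rho|\le|\nabla f|+|\nabla y|$. This proves the first claim and gives $|f_\rho-b|\le|f-b|+\sigma|\phi|$.

At a point where $0<f_\rho\ne f$ there are two possibilities:
\begin{itemize}
\item $f_\rho=y+\rho<f$; then $f>0$ and $\sigma\phi\le f_\rho-x_d\le f-x_d$;
\item $f_\rho=y-\rho>f$; then $-|f-b|\le f_\rho-x_d\le\sigma\phi$.
\end{itemize}
In both cases $\nabla(f_\rho-x_d)=\sigma\nabla\phi$ almost everywhere. Hence $[f_\rho]\le C\sigma$.

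For $\rho<\rho'$ we have $\|f_{\rho'}-f_\rho\|^2\le(\rho'-\rho)\|f_{\rho'}-f_\rho\|_{L^1}$. Sum the square roots over a partition of $[a,a']$, and use the Cauchy--Schwarz inequality and the pointwise monotonicity. This shows that the length over $[a,a']$ is at most
$$\big((a'-a)\|f-f_a\|_{L^1}\big)^{1/2}.$$
Where $f\ne f_a$, either $f>0$ and $|f-x_d|+\sigma|\phi|>a$, or $|f-b|+\sigma|\phi|>a$. So $|\{f\ne f_a\}|\le C\sigma^2/a^2$. Since $|f-f_a|\le|f-y^+|$, H\"older's inequality gives
$$\|f-f_a\|_{L^1}\le C\|f-y^+\|_{L^q}\min\big\{1,(\sigma/a)^{2-2/q}\big\}.$$
We apply this to $[0,\sigma]$ and to the intervals $[2^j\sigma,2^{j+1}\sigma]$, $j\ge0$, and we get
$$L\le C\big(\sigma\|f-y^+\|_{L^q}\big)^{1/2}\Big(1+\sum_{j\ge0}2^{-j(\frac12-\frac1q)}\Big).$$
The series converges because $q>2$.
\end{proof}

\subsection{Improvement near the flat solutions}\label{ss:local}
The next proposition is the positive part of Theorem \ref{t:sharp}. In order to handle large traces later, in case (DP) we let the weights depend on $k$ and converge to a pair in $[0,\infty)^2$. The function $H$ is then given by \eqref{e:twoplane} with the limit weights, while $\M$, $\G$ and $\Theta$ refer to the $k$-th weights.

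\begin{prop}[Local epiperimetric inequality]\label{p:local}
Let $H$ be a flat solution of (V) or (DP), let $0<\eps<\eps_H$, and let $\Theta$ be the energy of the flat solutions. If $c_k$ are $H^1$ traces and $c_k\to H$ in $L^2(S)$, then $\M(c_k)-\Theta\le(1-\eps)(\G(c_k)-\Theta)$ for all large $k$.
\end{prop}

\begin{proof}
Set $\eta_k=\G(c_k)-\Theta$ and suppose that, along a subsequence,
\begin{equation}\label{e:contra}
\M(c_k)-\Theta>(1-\eps)\eta_k .
\end{equation}
Then $\eta_k>0$. We pass to further subsequences without notice.

\medskip\noindent\emph{Step 1: normalization.}
By \eqref{e:harm2} we have $\M(c_k)\le C+C\|\nabla c_k\|$, while $\G(c_k)\ge\|\nabla c_k\|^2/d-C$. So $c_k$ is bounded in $H^1(S)$. Since $\M$ is Lipschitz with respect to the weights, \eqref{e:usc} gives $\limsup(\M(c_k)-\Theta)\le0$. Hence $\eta_k\to0$.

Let $H_k$ be a flat solution, for the $k$-th weights, which is closest to $c_k$ in $L^2(S)$. Then $H_k\to H$. After rotations, all the $H_k$ have direction $e=e_d$ and, in case (V), the same vector $\xi$. In case (DP) we denote by $\mu_1,\mu_2,\ell$ the parameters of $H_k$, omitting the index $k$. They converge to those of $H$.

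In case (V) we write $u^1=(\xi\cdot u)^+$ and $\hat u=u-u^1\xi$. Then
\begin{equation}\label{e:splitV}
W^V(u)-\Theta=\Big(W^{OP}(u^1)-\frac{\omega_d}2\Big)+W_0(\hat u)+|\{u^1=0,\ \hat u\ne0\}| .
\end{equation}
In case (DP) we write $u^1=u^+/\mu_1$ and $u^2(x)=u^-(x',-x_d)/\mu_2$; the superscripts are indices. Since $\lambda_i=\mu_i^2-\ell$,
\begin{equation}\label{e:splitDP}
W^{DP}(u)-\Theta=\sum_{i=1}^2\mu_i^2\Big(W^{OP}(u^i)-\frac{\omega_d}2\Big)+\ell\,|\{u=0\}| .
\end{equation}
We use the same notation for traces. Let $z_k$ be the homogeneous extension of $c_k$. By \eqref{e:calib} we have $\eta_k=\sigma_k^2-N_k$, where
\begin{align*}
&\text{(V)}&\sigma_k^2&=T(z_k^1)+\int_{B_1}|\nabla\hat z_k|^2+|\{z_k^1=0,\ \hat z_k\ne0\}|,&N_k&=N(c_k^1)+\|\hat c_k\|^2,\\
&\text{(DP)}&\sigma_k^2&=\sum_i\mu_i^2\,T(z_k^i)+\ell\,|\{z_k=0\}|,&N_k&=\sum_i\mu_i^2\,N(c_k^i).
\end{align*}
We have $0\le N_k<\sigma_k^2$ and $N_k\to0$. Therefore $\sigma_k\to0$ and $[c_k^i]\le C\sigma_k$.

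\medskip\noindent\emph{Step 2: the linearized problem.}
By Lemma \ref{l:compact}, $z_k^i$ has a first-order limit $Z_i=rv_i(\theta)$.

In case (V), $\hat c_k/\sigma_k$ converges weakly in $H^1(S;\R^n)$ to some $w$. The set $\{c_k^1=0,\ \hat c_k\neq0\}$ has measure at most $d\sigma_k^2$ and contains $\{\xi\cdot\hat c_k\ne0\}$, and $|\{c_k^1>0\}\cap S^-|\to0$. Hence $\xi\cdot w=0$, and $w=0$ on $S^-$. We call a pair $\mathbf U=(U_1,Y)\in H^1(B^+)\times H^1(B^+;\xi^\perp)$ \emph{admissible} if it equals $(v_1,w)$ on $S^+$ and $Y=0$ on $B'$. We set
$$J(\mathbf U)=J_0(U_1)+J_0(Y),\qquad\mathbf Z=(Z_1,rw).$$

In case (DP) let $\kappa=\lim\ell/\sigma_k\in[0,\infty]$. To a pair $\mathbf U=(U_1,U_2)\in H^1(B^+)^2$ we associate, using the limit values of $\mu_1,\mu_2$,
$$P=\frac{\mu_1^2U_1-\mu_2^2U_2}{\mu_1^2+\mu_2^2},\qquad\Gamma=-(U_1+U_2),\qquad m=\frac{\mu_1^2\mu_2^2}{\mu_1^2+\mu_2^2}.$$
If $u_k\in H^1(B_1)$ and $u_k^i$ has first-order limit $U_i$ for $i=1,2$, then \eqref{e:first} gives
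\begin{equation}\label{e:gap}
\frac1{\sigma_k}\int_{\{u_k=0\}}\zeta\to\int_{B'}\zeta\,\Gamma\qquad\text{for every }\zeta\in C^1(\overline B_1),
\end{equation}
and in particular $\Gamma\ge0$ on $B'$. We call $\mathbf U$ \emph{admissible} if it equals $(v_1,v_2)$ on $S^+$ and $\Gamma\ge0$ on $B'$; if $\kappa=\infty$ we require that $\Gamma=0$ on $B'$. With the convention $\infty\cdot0=0$, we set
$$J(\mathbf U)=\sum_i\mu_i^2J_0(U_i)+\kappa\int_{B'}\Gamma=(\mu_1^2+\mu_2^2)J_0(P)+mJ_0(\Gamma)+\kappa\int_{B'}\Gamma .$$
The pair $\mathbf Z=(Z_1,Z_2)$ is admissible, by \eqref{e:gap} and the bound $\ell|\{z_k=0\}|\le\sigma_k^2$.

In both cases $(c_k-H_k)/\sigma_k$ converges in $L^2(S)$. The quotient $N_k/\sigma_k^2$ converges to
$$N_\infty=\int_{S^+}\big(v_1^2+|w|^2\big)\quad\text{in case (V)},\qquad N_\infty=\sum_i\mu_i^2\int_{S^+}v_i^2\quad\text{in case (DP)}.$$
Note that $N_\infty=\lim\|c_k-H_k\|^2/\sigma_k^2$. By \eqref{e:first} and \eqref{e:gap},
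\begin{equation}\label{e:liminf}
\beta:=\lim_k\frac{\eta_k}{\sigma_k^2}=1-N_\infty\ge\max\{0,J(\mathbf Z)\}.
\end{equation}

\medskip\noindent\emph{Step 3: construction of the competitors.} We claim that
\begin{equation}\label{e:limsup}
\limsup_k\frac{\M(c_k)-\Theta}{\sigma_k^2}\le J(\mathbf U)\qquad\text{for every admissible }\mathbf U.
\end{equation}

\emph{Case (V).} Let $\Phi$ be the even extension of $U_1$ and $\phi\in H^1(S)$ its trace. Let $\zeta$ be a smooth function which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Set $Y_\delta=\zeta(x_d/\delta)Y$, extended by zero to $B^-$, and $w_\delta=\zeta(x_d/\delta)w$. Since $Y$ vanishes on $B'$ and $w$ on $S^-$, we have $Y_\delta\to Y$ in $H^1(B^+)$ and $w_\delta\to w$ in $H^1(S)$ as $\delta\to0$. Define
$$h_k=(x_d+\sigma_k\Phi)^+\xi+\sigma_kY_\delta .$$
For $u=h_k$ the last term of \eqref{e:splitV} is at most $|\{|\Phi|\ge\delta/\sigma_k\}|=o(\sigma_k^2)$. So, by \eqref{e:model},
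$$W(h_k)-\Theta=\sigma_k^2\big(J_0(U_1)+J_0(Y_\delta)+o(1)\big).$$
We join $c_k$ to the trace of $h_k$ in two stages. First we follow the segment
$$c_k^1\xi+s\,\hat c_k+(1-s)\sigma_kw_\delta,\qquad s\in[0,1],$$
whose length is $\sigma_k(\|w-w_\delta\|+o(1))$. Then we follow $f_\rho\xi+\sigma_kw_\delta$, where $f_\rho$ is the curve of Lemma \ref{l:curve} for $f=c_k^1$, $\phi$ and $\sigma=\sigma_k$. By Lemma \ref{l:compact} and dominated convergence,
\begin{equation}\label{e:close}
\|c_k^1-(x_d+\sigma_k\phi)^+\|_{L^q}=o(\sigma_k),
\end{equation}
so the second stage has length $o(\sigma_k)$.

In the first stage the positive part of the $\xi$-component is always $c_k^1$, and the set in the last term of \eqref{e:splitV} lies in the cone over $\{c_k^1=0,\ \hat c_k\ne0\}\cup(\{c_k^1=0\}\cap S_\delta)$. In the second stage it lies in the cone over $\{f_\rho=0\}\cap S_\delta$. By \eqref{e:calib}, \eqref{e:holes} and Lemma \ref{l:curve}, along the whole curve
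$$\G-\Theta\le C\sigma_k^2+C(\sigma_k/\delta)^p,$$
with $C$ independent of $k$ and of small $\delta$. Lemma \ref{l:join} now bounds the left-hand side of \eqref{e:limsup} by
$$(1-\tau)^d\big(J_0(U_1)+J_0(Y_\delta)\big)+C\tau+\frac{\|w-w_\delta\|^2}\tau .$$
We let $\delta\to0$ and then $\tau\to0$.

\emph{Case (DP).} Let $x^*=(x',|x_d|)$. Define $\Phi\le\Psi$ on $B_1$ by
$$\Phi=U_1\ \text{ in }B^+,\qquad\Psi=-U_2(x^*)\ \text{ in }B^-,\qquad\Psi-\Phi=\begin{cases}\Gamma^+(x^*)&\text{if }\kappa<\infty,\\0&\text{if }\kappa=\infty.\end{cases}$$
By admissibility the traces on $B'$ match. So $\Phi,\Psi\in H^1(B_1)$, and their traces $\phi,\psi$ are in $H^1(S)$. The two terms of
\begin{equation}\label{e:hk}
h_k=\mu_1(x_d+\sigma_k\Phi)^+-\mu_2(x_d+\sigma_k\Psi)^-
\end{equation}
are never both non-zero, and $h_k^i$ has first-order limit $U_i$. If $\kappa<\infty$, then $\ell|\{h_k=0\}|/\sigma_k^2\to\kappa\int_{B'}\Gamma$ by \eqref{e:gap}. If $\kappa=\infty$, then $\sigma_k\nabla\Phi=-e_d$ almost everywhere on $\{h_k=0\}$, and so $|\{h_k=0\}|=\sigma_k^2\int_{\{h_k=0\}}|\nabla\Phi|^2=o(\sigma_k^2)$. In both cases \eqref{e:model} and \eqref{e:splitDP} give
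$$W(h_k)-\Theta=\sigma_k^2\big(J(\mathbf U)+o(1)\big).$$

The functions $g_t=\mu_1(x_d+\sigma_k\phi+t)^+-\mu_2(x_d+\sigma_k\psi+t)^-$ are non-decreasing in $t\in\R$. We join $g_0=h_k|_S$ to $c_k$ by the curve
$$c_{k,\rho}=\min\big\{\max\{c_k,g_{-\rho}\},g_\rho\big\},\qquad\rho\in[0,\infty].$$
Then $c_{k,\rho}^1$ is the curve of Lemma \ref{l:curve} for $c_k^1$ and $\phi$, and $c_{k,\rho}^2$ is the one for $c_k^2$ and $-\psi(x',-x_d)$. By \eqref{e:close} and its analogue for $c_k^2$, the length is $o(\sigma_k)$. Moreover $[c_{k,\rho}^i]\le C\sigma_k$.

We check that $\G(c_{k,\rho})-\Theta\le C\sigma_k^2$. Only the last term of \eqref{e:splitDP} needs an argument. If $\kappa<\infty$, then $\ell\le C\sigma_k$, and \eqref{e:measure} with $\zeta=1$, applied to both phases, gives $|\{c_{k,\rho}=0\}|\le C\sigma_k$. If $\kappa=\infty$, then
$$\{c_{k,\rho}=0\}\subset\{c_k=0\}\cup\{|x_d+\sigma_k\phi|=\rho\}.$$
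The last set is negligible for all but countably many $\rho$, and $\ell|\{c_k=0\}|\le d\sigma_k^2$. The bound on $\G$ extends to the remaining $\rho$ by lower semicontinuity. Lemma \ref{l:join} now gives \eqref{e:limsup}, on letting first $k\to\infty$ and then $\tau\to0$.

\medskip\noindent\emph{Step 4: conclusion.}
We define an admissible pair $\mathbf U^*$ as follows. The component $U_1$ in case (V), and $P$ in case (DP), is the harmonic extension of the even reflection of its boundary datum. The component $Y$, and $\Gamma$ if $\kappa=\infty$, is the harmonic extension of the odd reflection. If $\kappa<\infty$, we take $\Gamma$ from Lemma \ref{l:thin}; in this case $\ell\to0$, and so $\eps_H=1/(2d+1)$. By \eqref{e:harm1} and Lemma \ref{l:thin} we have $J(\mathbf U^*)\le(1-\eps_H)J(\mathbf Z)$. Together with \eqref{e:contra}, \eqref{e:limsup} and \eqref{e:liminf}, this gives
$$0\le(1-\eps)\beta\le\inf J\le J(\mathbf U^*)\le(1-\eps_H)J(\mathbf Z)\le(1-\eps_H)\beta ,$$
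where the infimum is over the admissible pairs. Since $\eps<\eps_H$, all these numbers vanish. Thus $N_\infty=1$, and both $\mathbf Z$ and $\mathbf U^*$ minimize $J$. The admissible pairs form a convex set on which $J$ is strictly convex, so $\mathbf U^*=\mathbf Z$. In particular $\mathbf U^*$ is one-homogeneous, and its definition shows that
$$\text{(V)}\quad U_1=e'\cdot x,\quad Y=x_d\,\xi';\qquad\qquad\text{(DP)}\quad P=e'\cdot x,\quad\Gamma=ax_d,$$
for some $e'\perp e_d$, $\xi'\perp\xi$ and $a\in\R$. In case (DP) we also have $2ma\le\kappa$. Indeed, if $\kappa<\infty$, we can add to $\Gamma$ a small $F\ge0$ vanishing on $S^+$, and by \eqref{e:shift} this changes $J$ by $mJ_0(F)+(\kappa-2ma)\int_{B'}F$.

Let $H_k'$ be the flat solution with direction $(e_d+\sigma_ke')/|e_d+\sigma_ke'|$ and with vector $(\xi+\sigma_k\xi')/|\xi+\sigma_k\xi'|$ in case (V), or with parameter $\ell'=(\ell-2ma\sigma_k)^+$ in case (DP). Since $2ma\le\kappa$, we have $(\ell'-\ell)/\sigma_k\to-2ma$. The slopes of $H'_k$ are therefore $\mu_i(1-\sigma_kma/\mu_i^2)+o(\sigma_k)$, while
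$$Z_1=e'\cdot x-\frac{ma}{\mu_1^2}x_d,\qquad Z_2=-e'\cdot x-\frac{ma}{\mu_2^2}x_d .$$
So, in both cases, $(H_k'-H_k)/\sigma_k$ and $(c_k-H_k)/\sigma_k$ have the same limit in $L^2(S)$. By the choice of $H_k$,
$$\|c_k-H_k\|\le\|c_k-H_k'\|=o(\sigma_k).$$
Hence $N_\infty=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{t:OP}, \ref{t:DP} and \ref{t:V}}
The case $n=1$ of Theorem \ref{t:V} (ii) is the case $\lambda_1=\lambda_2=1$ of Theorem \ref{t:DP}. If $\lambda_1=\lambda_2$, the condition on $\Sigma_d$ in Theorem \ref{t:DP} holds by Lemma \ref{l:cones}. We prove all the other positive statements together.

Suppose that one of them fails. Then there are traces $c_k$, satisfying its hypotheses, such that
\begin{equation}\label{e:contra2}
0\le\G(c_k)-\M(c_k)<\frac1k\big(\G(c_k)-\Theta\big).
\end{equation}
Write $c_k=l_k+g_k$, where $l_k$ is the component of degree one. The measure terms are bounded, so \eqref{e:harm2} gives $\G(c_k)-\M(c_k)\ge\|g_k\|_{H^1}^2/C-C$. On the other hand, $\G(c_k)\le C\|g_k\|^2_{H^1}+C$. Hence $g_k$ is bounded in $H^1(S)$ and $\G(c_k)-\M(c_k)\to0$.

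Suppose first that $a_k=\|l_k\|\to\infty$ along a subsequence. Then $c_k/a_k$ converges, up to a subsequence, to a non-zero linear map. This is incompatible with $c_k\ge0$, and also with $|\{c_k=0\}|\ge\delta$. So we are in case (DP). The traces $c_k/a_k$ satisfy \eqref{e:contra2} for the weights $\lambda_i/a_k^2\to0$. Their limit has the form \eqref{e:twoplane} with zero weights and $\ell>0$. This contradicts Proposition \ref{p:local}.

Otherwise a subsequence of $c_k$ converges to some $c$, weakly in $H^1(S)$ and strongly in $L^2(S)$. By \eqref{e:usc},
$$\G(c)\le\liminf_k\G(c_k)\le\limsup_k\G(c_k)=\limsup_k\M(c_k)\le\M(c)\le\G(c).$$
So the homogeneous extension $z$ of $c$ is a minimizer, and $W(z)\ge\Theta>0$. The hypotheses on $c_k$ pass to the limit, and by Lemma \ref{l:cones} they force $z$ to be flat. (In Theorem \ref{t:DP} without \eqref{e:nondeg}, the cones of constant sign are excluded because their energy $\lambda_iW^{OP}(u)$ is less than $\Theta$.) Again this contradicts Proposition \ref{p:local}.

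For the negative statements, note that \eqref{e:epi} fails for every $\eps>0$ if $\M(c)=\G(c)>\Theta$. Let $u$ be a cone with trace in $\Sigma_d$. Then $u\xi$ minimizes $W^V$, and $\sqrt{\lambda_1}\,u$ and $-\sqrt{\lambda_2}\,u$ minimize $W^{DP}$. Indeed, a competitor $h$ can be replaced by $(\xi\cdot h)^+\xi$, by $h^+$ or by $-h^-$ respectively. Since $\omega_d/2<W^{OP}(u)=|\{u>0\}|<\omega_d$, the negative statements of Theorems \ref{t:OP}, \ref{t:DP} and \ref{t:V} (i) follow. That of Theorem \ref{t:V} (ii) follows from Example \ref{ex}, which is constructed in Subsection \ref{ss:ex}.\qed

\section{Optimality of the results}\label{s:opt}

The first two subsections complete the proof of Theorem \ref{t:sharp}.

\subsection{The constant $1/(d+1)$}
For small $\gamma\ne0$ let $u_\gamma=w_\gamma^+$, where
$$w_\gamma(x)=\frac1\gamma\int_1^{|e_d+\gamma x|}t^{1-d}\,dt .$$
The function $w_\gamma$ is harmonic away from $-e_d/\gamma$, and $|\nabla w_\gamma|=1$ on the sphere $\{w_\gamma=0\}$. Smoothly on compact sets, $w_\gamma=x_d+\gamma p_2+\gamma^2p_3+O(\gamma^3)$, with
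$$p_2=\frac{|x'|^2-(d-1)x_d^2}2,\qquad p_3=-\frac d2x_d|x'|^2+\frac{d(d-1)}6x_d^3 .$$

We first check that $u_\gamma$ is a minimizer, by the classical calibration associated with a field of extremals. For $|x'|\le1$ and $0\le t\le2$ let $X(x',t)=\nabla w_\gamma(x',y)$, where $y$ is the solution of $w_\gamma(x',y)=t$ close to $t$. The chain rule gives $\dive_xX+\frac12\de_t|X|^2=\Delta w_\gamma=0$, and $|X(x',0)|=1$. So $\Xi(x',t)=\int_0^tX(x',s)\,ds$ satisfies $2\dive_x\Xi=1-|X|^2$. For $h\in H^1(B_1)$ with $0\le h\le2$, it follows that
$$|\nabla h|^2+\chi_{\{h>0\}}=\chi_{\{h>0\}}|\nabla h-X(x',h)|^2+2\dive\big(\Xi(x',h)\big).$$
The first term on the right vanishes for $h=u_\gamma$, and the integral of the second depends only on the trace. As any competitor can be truncated at height $2$, the function $u_\gamma$ is a minimizer.

Let $F(\gamma)=\int_S(x\cdot\nabla u_\gamma-u_\gamma)^2$. Since $S\cap\{u_\gamma>0\}=S_{-\gamma/2}$ and $p_2=1/2$ on $S'$,
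$$F(\gamma)=a_2\gamma^2+a_3\gamma^3+O(\gamma^4),\qquad a_2=\int_{S^+}p_2^2,\qquad a_3=4\int_{S^+}p_2p_3+\frac{\mathcal H^{d-2}(S')}8 .$$
The spherical eigenvalues of $p_3$ and $p_2$ differ by $d+3$. Green's formula gives $(d+3)\int_{S^+}p_2p_3=\int_{S'}p_2\,\de_dp_3=-\frac d4\mathcal H^{d-2}(S')$, and so
$$a_3=\Big(\frac18-\frac d{d+3}\Big)\mathcal H^{d-2}(S')<0 .$$
We have $u_\gamma(rx)/r=u_{\gamma r}(x)$. The Weiss monotonicity formula and the equipartition of the energy (see \cite{We1} and \cite[Chapter 9]{Ve}) state that $\frac{d}{dr}W(u_{\gamma r})=2F(\gamma r)/r$ and $\G(u_\gamma|_S)-W(u_\gamma)=F(\gamma)/d$. Therefore
$$W(u_\gamma)-\frac{\omega_d}2=a_2\gamma^2+\frac23a_3\gamma^3+O(\gamma^4).$$
For the trace of $u_\gamma$, inequality \eqref{e:epi} with $\eps=1/(d+1)$ is equivalent to $W(u_\gamma)-\omega_d/2\le F(\gamma)$. Since $a_3<0$, it fails for all small $\gamma>0$, and then it fails for larger $\eps$ as well. The minimizers $u_\gamma\xi$ give the same conclusion for (V).

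For (DP) consider $u=\mu_1u_\gamma(x)-\mu_2u_{-\gamma}(x',-x_d)$. Its two phases occupy the two sides of the same sphere, so $u$ is a minimizer by \eqref{e:splitDP}. For its trace, $(\M-\Theta)/(\G-\Theta)\to d/(d+1)$ as $\gamma\to0$. Hence no $\eps>1/(d+1)$ is allowed near any two-plane solution.

\subsection{The constant $1/(2d+1)$}
Let $H$ be the two-plane solution with $\ell=0$ and $e=e_d$, and let $\sigma_k\to0^+$. We use the notation of Subsection \ref{ss:local}, with $\kappa=0$. Let $\mathbf U$ be the pair with $P=0$ and $\Gamma=h_\nu$, where $h_\nu$ is the function from the proof of Lemma \ref{l:thin}. Let $c_k$ be the trace of \eqref{e:hk}, so that $c_k\to H$. By \eqref{e:model}, applied to the homogeneous extensions,
$$\frac{\G(c_k)-\Theta}{\sigma_k^2}\to mJ_0\big(rh_\nu(\theta)\big)=m\,\frac{2d+1}{4d}\int_{S^+}h_\nu^2 .$$
Let $u_k$ be a minimizer with trace $c_k$, and let $K$ be a bound for $|\Phi|$ and $|\Psi|$. Truncating $u_k$ between the translates $H(x\mp K\sigma_ke_d)$ preserves the trace and does not increase $T(u_k^i)$. We may thus assume that
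$$(x_d-K\sigma_k)^+\le u_k^i\le(x_d+K\sigma_k)^+ .$$
Moreover $T(u_k^i)\le C\sigma_k^2$ by minimality. So $(u_k^i-b)/\sigma_k$ is bounded in $L^\infty(B_1)$ and in $H^1(B_1\cap\{x_d>K\sigma_k\})$, and $u_k^i=0$ for $x_d<-K\sigma_k$. Up to a subsequence, the functions $u_k^i$ therefore have first-order limits. These form a pair $\tilde{\mathbf U}$ which equals $\mathbf U$ on $S^+$, and $\tilde\Gamma\ge0$ on $B'$ by \eqref{e:gap}. We have $J_0(\tilde P)\ge0$ because $\tilde P=0$ on $S^+$, and $J_0(\tilde\Gamma)\ge J_0(h_\nu)$ because $h_\nu$ solves the thin obstacle problem. By \eqref{e:first},
$$\liminf_k\frac{\M(c_k)-\Theta}{\sigma_k^2}\ge J(\tilde{\mathbf U})\ge mJ_0(h_\nu)=\frac m2\int_{S^+}h_\nu^2 .$$
Hence $\liminf(\M(c_k)-\Theta)/(\G(c_k)-\Theta)\ge2d/(2d+1)$, and no $\eps>1/(2d+1)$ is allowed. Theorem \ref{t:sharp} is proved.\qed

\subsection{A counterexample at density one}\label{ss:ex}
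We construct Example \ref{ex}. It is modelled on the gradient of a solution of the obstacle problem near an anomalous singular point, in the sense of Figalli and Serra \cite{FiSe}.

Let first $d=3$ and $n=2$. We write $x=(y,t)\in\R^2\times\R$ and
$$s=\frac{|y|}r,\qquad\Lambda=\log\frac s\rho,\qquad K=\{s\le\rho\}.$$
We define $z=z_\rho$ by
$$z=\frac y2\Big(1-\frac{\rho^2}{s^2}+\rho^2\Lambda\Big)\ \text{ outside }K,\qquad z=0\ \text{ in }K.$$
This map is one-homogeneous and Lipschitz, and its zero set is $K$. Below, $\dive$ and $\curl$ act on the variable $y$, and the error terms are uniform in $x$. Outside $K$, a direct computation gives
\begin{equation}\label{e:zder}
\curl z=0,\quad\dive z=1+\rho^2\Lambda+O(\rho^2),\quad\de_tz=-\rho^2\frac{ty}{|y|^2}+O(\rho^2),\quad\Delta z=-\frac32\rho^2\frac y{r^2}.
\end{equation}
For the last identity we used that $\Delta(y/s^2)=\Delta(y\log|y|)=2y/|y|^2$ and $\Delta(y\log r)=3y/r^2$.

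\medskip\noindent\emph{The energy of $z$.}
We have $\int_Ss^2=8\pi/3$ and $|K\cap S|=2\pi\rho^2+O(\rho^4)$. Integrating by parts on $S\setminus K$, we find
\begin{align*}
3\big(W^V(z)-\omega_3\big)&=-\int_{S\setminus K}z\cdot\Delta z-|K\cap S|=\frac34\rho^2\int_{S\setminus K}\big(s^2-\rho^2+\rho^2s^2\Lambda\big)-|K\cap S|\\
&=2\pi\rho^4|\log\rho|+O(\rho^4).
\end{align*}

\noindent\emph{The energy of the competitors.}
Define
$$\mathsf p=1+\rho^2\Lambda^+\in H^1(B_1),\qquad\mathsf q(y,t)=-\int_0^t\nabla_y\mathsf p(y,t')\,dt'.$$
Here $\nabla_y\mathsf p=\rho^2(y/|y|^2-y/r^2)$ outside $K$ and $\nabla_y\mathsf p=0$ in $K$. For fixed $y\neq0$, the complement of $K$ is an interval $|t|<t_0$, with $t_0\le|y|/\rho$, and $\int_0^\infty|y|r^{-2}dt=\pi/2$. By \eqref{e:zder} we deduce that
\begin{equation}\label{e:defect}
|\mathsf q-\de_tz|+|\mathsf p-\dive z|\le C\rho^2\ \text{ outside }K,\qquad\quad\mathsf p=1\ \text{ and }\ |\mathsf q|\le C\rho\ \text{ in }K.
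\end{equation}
For $h\in H^1(B_1;\R^2)$ set
$$\mathcal L(h)=2\mathsf q\cdot\de_th+2\mathsf p\dive h-2\det\nabla_yh-|\mathsf q|^2-\mathsf p^2+1 .$$
Since $\de_t\mathsf q+\nabla_y\mathsf p=0$ and the determinant is a null Lagrangian, $\int_{B_1}\mathcal L(h)$ depends only on the trace of $h$. From the identity $|\nabla_yh|^2=(\dive h)^2+(\curl h)^2-2\det\nabla_yh$ we get, almost everywhere,
$$|\nabla h|^2+\chi_{\{h\ne0\}}-\mathcal L(h)=\begin{cases}|\de_th-\mathsf q|^2+(\dive h-\mathsf p)^2+(\curl h)^2&\text{on }\{h\ne0\},\\|\mathsf q|^2+\mathsf p^2-1&\text{on }\{h=0\}.\end{cases}$$
The right-hand side is non-negative, because $\mathsf p\ge1$. For $h=z$ its integral is at most $C\rho^4$, by \eqref{e:defect} and the bound $|K\cap B_1|\le C\rho^2$. Hence $W^V(h)\ge W^V(z)-C\rho^4$ for every $h$ with the same trace as $z$.

\medskip\noindent\emph{Larger $n$ and $d$.}
We add $n-2$ zero components to $z$. This does not affect the lower bound, since projecting a competitor on $\R^2$ does not increase its energy. We then let $z$ be independent of the last $d-3$ variables. The slices of $B_1$ on which these variables are constant are three-dimensional balls of radius $R\le1$. On almost every slice, by scaling, a competitor can lower $\int(|\nabla z|^2+\chi_{\{z\ne0\}})$ by at most $CR^3\rho^4$. Integrating over the slices we get the lower bound in dimension $d$.

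Finally, let $\mathsf g_d$ be the standard Gaussian probability measure on $\R^d$. For a one-homogeneous map $z$, integration in polar coordinates gives
$$\frac{W^V(z)-\omega_d}{\omega_d}=\int_{\R^d}\big(|\nabla z|^2-|z|^2-\chi_{\{z=0\}}\big)\,d\mathsf g_d .$$
The right-hand side does not change when variables are added, and for $d=3$ it equals $\frac12\rho^4|\log\rho|+O(\rho^4)$. This completes Example \ref{ex} and the proof of Theorem \ref{t:V}.\qed

\end{document}
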